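\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,tabularx,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Weakly coupled stochastic conservation laws]{Ill-posedness of weakly coupled systems of stochastic conservation laws}
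\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kruzhkov's theory of entropy solutions extends to systems of scalar conservation laws coupled through a source term. It also extends to a single conservation law with multiplicative It\^o noise. We show that the two extensions cannot be combined. In every space dimension, the weakly coupled stochastic systems built from a given smooth flux have local pathwise uniqueness for all Lipschitz coefficients if and only if the flux is affine. In the plane we construct a system with smooth flux, smooth coefficients and smooth initial data which has two global strong entropy solutions with different laws. On the line we construct a system of three equations with Lipschitz coefficients which has entropy solutions, none of which is a function of the noise. All examples are driven by one real Brownian motion.
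\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of \emph{entropy solutions}, due to Kruzhkov \cite{Kru70}, gives existence and uniqueness for scalar conservation laws beyond the formation of shocks. We study it for the \emph{weakly coupled systems}
\begin{equation}\label{eq:system}
\dd u^i+\dv F_i(u^i)\dd t=g_i(t,x,U)\dd t+\sigma_i(t,x,U)\dd W_t;\qquad U(0)=U_0,
\end{equation}
where $U=(u^1,\dots,u^n)$, $x\in\R^d$ and $W$ is a Brownian motion. Each flux depends on one component only, so the components interact only through the right-hand side.

Two cases of \eqref{eq:system} are well understood. For $\sigma=0$ and any $n$, the $L^1$-contraction and Gr\"onwall's lemma give uniqueness; see \cite{HN96,Roh98,HKR03} for the theory and for applications. For $n=1$ and Lipschitz $\sigma$, well-posedness was established in \cite{Kim03,FN08,DV10,CDK12,BVW12} and extended to degenerate parabolic equations in, among others, \cite{GH18}.

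The proofs for $n=1$ apply It\^o's formula to an approximation $\eta_\delta$ of the absolute value. For two solutions of a system, this produces the term
\[
\tfrac12\,\eta_\delta''(u^i-\tilde u^i)\,|\sigma_i(t,x,U)-\sigma_i(t,x,\tilde U)|^2 .
\]
It is $O(\delta)$ if $\sigma_i$ depends on $U$ through $u^i$ alone, and it can be of order $1/\delta$ otherwise. An estimate in $L^2$ would handle the noise, but the flow of a nonlinear conservation law is not Lipschitz in $L^2$. This leads to the following question, which to our knowledge has remained open.
\medskip
\begin{center}
\textbf{Is \eqref{eq:system} well posed when the noise couples the components?}
\end{center}
\medskip

We show that the answer is no. Local pathwise uniqueness fails for every non-affine flux, Burgers' included, in every dimension (Corollary~\ref{cor:dichotomy}). For $d\ge2$ it fails with $C^\infty$ coefficients and data, and for a suitable flux both solutions are global (Theorem~\ref{thm:global}). The existence of strong solutions fails as well (Theorem~\ref{thm:nostrong}).

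The mechanism is already visible in a short computation. Let $w=-\sgn(x)$ and $u=-\sgn(x-\eps)$ be two standing shocks at distance $\eps>0$, and let
\[
\dd v+\partial_xv\dd t=\tfrac12(u-w)\dd W_t;\qquad v(0)=0.
\]
A characteristic of $v$ feels the noise only while it crosses the gap between the shocks. Hence
\begin{equation}\label{eq:mechanism}
v(t,x)=W_{t-x+\eps}-W_{t-x}\quad(\eps<x<t),\qquad \E\|v(t)\|_{L^1}\ge(t-\eps)\sqrt{2\eps/\pi}.
\end{equation}
A difference of order $\eps$ in $L^1$ has become one of order $\sqrt\eps$. If $|v|$ forces the equation for $u$, the shock absorbs the resulting waves and moves by an amount of order $\sqrt\eps$. We repeat this on infinitely many time intervals accumulating at one instant, so that a gap opens from nothing.

\subsection{Outline:}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:fund} defines entropy solutions and describes how a shock responds to forcing. Section~\ref{sec:nonunique} proves non-uniqueness, first on the line and then in the plane. Section~\ref{sec:nostrong} contains the system without strong solutions. Appendix~\ref{app} proves a lemma on Brownian increments and uniqueness for affine fluxes.

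\subsection{Main methods:}
Each repetition of \eqref{eq:mechanism} gains a power of the gap. This compensates for coupling constants which decay faster than any power of the time step, and so the coefficients can be regular at the accumulation time.

\subsubsection{Non-uniqueness:}
We arrange for the feedback to \emph{saturate}: once a shock has passed a prescribed narrow window, its exact position no longer affects $\sigma$. We can then prescribe the martingale term in \eqref{eq:system}, solve the resulting additive-noise equations path by path, and check that $\sigma$ reproduces the prescribed term. On the line, the passage from $v$ to $|v|$ is made by a Lipschitz coefficient. In the plane it is made by a second family of shocks, perpendicular to the first, and $\sigma$ can be smooth.

\subsubsection{Non-existence of strong solutions:}
A very small additional noise prevents the gap from closing. The gap is then amplified in such a way that its sign is multiplied, at each repetition, by the sign of a new Wiener integral. No function of $W$ satisfies such a recursion coming from the infinite past.

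\subsection{Comparison with the literature}

\subsubsection{Stochastic hyperbolic systems:}
The closest results are the two well-posedness theories recalled above. For the stochastic Euler equations, where the coupling is in the flux, martingale entropy solutions were constructed in \cite{BV19} and unique local smooth solutions in \cite{BM18}. Non-uniqueness of weak solutions was obtained in \cite{BFH20} by convex integration, which also applies without noise. Our systems are well posed when $\sigma$ is set to zero, and each component of our solutions satisfies the inequalities for all convex entropies. The counterexamples of \cite{MMP14} for the heat equation and of \cite{HR26} for SDEs use coefficients which are not Lipschitz.

\subsubsection{Techniques:}
Time intervals accumulating at one instant are familiar from counterexamples for transport equations \cite{Aiz78,Dep03}. A cascade based on central limit scaling appears in \cite{HR26}. Subtracting an additive noise from a conservation law is the approach of \cite{Kim03}. Treating the martingale term as the unknown of a fixed point problem over pathwise additive-noise solutions is used for rough SDEs in \cite{DFP26}. There the map is a contraction, whereas here it has two fixed points. Lemma~\ref{lem:absorb} is a version of the classical convergence to a shock in finite time, cf.\ \cite{Liu78}. Lemma~\ref{lem:rough} adapts the argument of \cite{DEK61} for nowhere differentiability. The recursion for the signs is Tsirelson's equation in discrete time \cite{Tsi75,Yor92}.

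\medskip
Table~\ref{table} lists the examples. We have not tried to minimise $n$ in Section~\ref{sec:nonunique}. We do not know whether uniqueness can fail for $n=2$, or for $d=1$ with smooth coefficients and data.

\begin{table}[ht]
\caption{Summary of the examples. All initial data are in $C_b^\infty$, and $f_*$ is the smooth convex flux \eqref{eq:fstar}.}\label{table}
\footnotesize\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{l|l|l|X}
\hline
\textbf{Flux}&$(d,n)$&$\sigma$&\textbf{Result}\\ \hline
any non-affine&$(1,13)$&Lipschitz&Two strong solutions up to a stopping time, which is infinite with high probability; Theorem~\ref{thm:local}\\
any non-affine&$(2,32)$&$C_b^\infty$&The same; Theorem~\ref{thm:local}\\
$f_*$&$(2,32)$&$C_b^\infty$&Two global strong solutions; Theorem~\ref{thm:global}\\
$f_*$&$(1,3)$&$C_b^{1,p-1}$, $1<p<2$&Solutions exist, but none is strong; Theorem~\ref{thm:nostrong}\\ \hline
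\end{tabularx}
\end{table}

\section{Notations \& conventions}\label{sec:notation}

\subsection{General notations:}
$C_b^\infty$ is the space of smooth functions which are bounded together with all their derivatives. Constants $C,c>0$ may change from line to line and never depend on the index $j$. We put
\[
S(x)\coloneqq-\sgn(x),\qquad S_\eps(x)\coloneqq S(x-\eps),
\]
so that $\int(S_\eps-S)\dd x=2\eps$. Identities between functions of $x$ are meant almost everywhere.

\subsection{Probability theory:}
A \emph{stochastic basis} is a filtered probability space $(\Omega,\F,(\F_t),\P)$ satisfying the usual hypotheses, together with a real $(\F_t)$-Brownian motion $W$. Stochastic integrals are It\^o integrals. For $h>0$ and $\ell=1,\dots,5$ we write
\[
\Delta^h_\ell W(s)\coloneqq W_{s+\ell h}-W_{s+(\ell-1)h}.
\]

\subsection{Cut-off functions:}
We fix smooth, compactly supported functions $\alpha,\gamma,\psi,\chi$ with values in $[0,1]$ as follows.
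\[
\begin{array}{c|cccc}
&\alpha&\gamma&\psi&\chi\\ \hline
\text{supported in}&(15,16)&(2,7)&(13,18)&(-3/2,-1/2)\\
\text{equal to $1$ on}&[15.25,15.75]&[3,6]&[14,17]&[-5/4,-3/4]
\end{array}
\]
We also fix non-negative $\beta\in C_c^\infty((4,5))$ and $\tilde\beta\in C_c^\infty((15.25,15.5))$ with $\int\beta=\int\tilde\beta=2$.

\subsection{Classification of systems:}
In \eqref{eq:system} the fluxes are always smooth, and $g,\sigma$ are bounded and Lipschitz in $(t,x,U)$. The system is \emph{built from} $f\in C^\infty(\R)$ if $F_i(u)=f(u)b_i+uc_i$ for some $b_i,c_i\in\R^d$. Each equation is thus a linear transport equation, or a copy of the conservation law with flux $f$ in some direction and some moving frame.

\section{Fundamentals of entropy solutions and shocks}\label{sec:fund}

\subsection{Entropy solutions}
We impose the usual scalar definition \cite{FN08,BVW12} on each component.

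\begin{definition}\label{def:entropy}
Let $\tau\le\infty$ be a stopping time on some stochastic basis. An \emph{entropy solution} of \eqref{eq:system} on $[0,\tau]$ is an adapted process $U$, with continuous paths in $L^2_{\rm loc}(\R^d;\R^n)$ and $U(0)=U_0$, which has the following property. Let $i\le n$, let $\eta\in C^2(\R)$ be convex with $\eta''$ bounded, let $q'=\eta'F_i'$, and let $0\le\varphi\in C_c^\infty(\R\times\R^d)$. Then almost surely $q(u^i)$ is locally integrable, and for all finite $0\le t_0\le t_1\le\tau$,
\begin{equation}\label{eq:entropy}
\begin{aligned}
\Big[\int\eta(u^i)\varphi\dd x\Big]_{t_0}^{t_1}\le{}&\int_{t_0}^{t_1}\!\!\int\Big(\eta(u^i)\partial_t\varphi+q(u^i)\cdot\nabla\varphi+\big(\eta'(u^i)g_i+\tfrac12\eta''(u^i)\sigma_i^2\big)\varphi\Big)\dd x\dd t\\
&+\int_{t_0}^{t_1}\!\!\int\eta'(u^i)\sigma_i\varphi\dd x\dd W_t .
\end{aligned}
\end{equation}
The solution is \emph{strong} if $(\F_t)$ can be taken to be the augmented filtration of $W$, and \emph{global} if $\tau=\infty$. \emph{Local pathwise uniqueness} means that any two entropy solutions on the same basis and the same $[0,\tau]$ agree there.
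\end{definition}

The choices $\eta(u)=\pm u$ give the weak form of the equation. If $F_i(u)=uc$, the weak form and the stochastic Fubini theorem yield
\begin{equation}\label{eq:transport}
u^i(t,x+ct)=u_0^i(x)+\int_0^tg_i(\cdot,\cdot,U)(t',x+ct')\dd t'+\int_0^t\sigma_i(\cdot,\cdot,U)(t',x+ct')\dd W_{t'}.
\end{equation}
Conversely, \eqref{eq:transport} implies \eqref{eq:entropy} with equality, by It\^o's formula for fixed $x$ and the same Fubini theorem.

\begin{lemma}\label{lem:cone}
Let $d=1$, $|F_i'|\le1$, $g_i=0$ and $|u_0^i|\le3/2$. Suppose that $\sigma_i=0$ whenever $|u^i|\ge3/2$. Then every entropy solution satisfies $|u^i|\le3/2$.

Suppose in addition that $\sigma_i(t,x,\cdot)=0$ for $(t,x)$ in a trapezoid
\[
\mathcal T=\{t_0\le t\le t_1,\ a+(t-t_0)<x<b-(t-t_0)\},\qquad-\infty\le a<b\le\infty.
\]
Then $u^i$ agrees in $\mathcal T$ with any bounded Kruzhkov solution of $\partial_tu+\partial_xF_i(u)=0$ which has the same values on $\{t_0\}\times(a,b)$.
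\end{lemma}

\begin{proof}
Take $\eta\ge0$ with zero set $[-3/2,3/2]$, and $q=0$ on this set. Then $|q|\le\eta$ and all terms containing $\sigma_i$ vanish in \eqref{eq:entropy}. Let $\varphi$ approximate the indicator of a bounded trapezoid of the above shape. This shows that the integral of $\eta(u^i)$ over its sections does not increase, so $\eta(u^i)=0$. For the second claim, a countable dense family of pairs $(\eta,\varphi)$ shows that $u^i$ is almost surely a deterministic entropy solution in $\mathcal T$. The local $L^1$-contraction \cite[Theorem 1]{Kru70} then applies.
\end{proof}

\subsection{Absorption by a shock}
We work with fluxes normalised as follows.

\begin{assumption}\label{ass}
$f\in C^\infty(\R)$ is convex on $[-2,2]$, with $f(\pm1)=0$, $f'(-1)=-1$ and $f'(1)>0$.
\end{assumption}

This is no restriction. If $f$ is not affine, then $f''$ has no zero on some interval $[m-2\varrho,m+2\varrho]$. For suitable constants, $k_1f(m+\varrho u)+k_2u+k_3$ satisfies Assumption~\ref{ass}. The substitution $u\mapsto m+\varrho u$ turns systems built from this function into systems built from $f$.

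One flux satisfying Assumption~\ref{ass} has a special role. We fix a smooth convex $f_*$ with
\begin{equation}\label{eq:fstar}
f_*(u)=|u|-1\quad\text{for }|u|\ge\tfrac12 .
\end{equation}

Under Assumption~\ref{ass} we have $f<0$ on $(-1,1)$. Each $S_\eps$ is a stationary entropy solution of $\partial_tu+\partial_xf(u)=0$, because $q(-1)-q(1)=\int_{-1}^1\eta''f\le0$.

\begin{lemma}\label{lem:absorb}
Let $T_0\coloneqq\max\{4,\,4/f'(1),\,5/|f(0)|\}$. Suppose that $|u_0|\le2$ and $u_0=S$ outside $[-R,R]$. Then the Kruzhkov solution of $\partial_tu+\partial_xf(u)=0$ with datum $u_0$ satisfies
\[
u(t)=S_\eps\quad\text{for }t\ge T_0R,\qquad\eps\coloneqq\tfrac12\int(u_0-S)\dd x .
\]
\end{lemma}

\begin{proof}
By the maximum principle we may change $f$ outside $[-2,2]$ so that it is convex and superlinear. Let $L$ be its Legendre transform and $P_0(y)=\int_0^yu_0$. Then $u=\partial_xP$, where $P$ is given by the Hopf--Lax formula
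\[
P(t,x)=\min_y\big\{P_0(y)+tL\big(\tfrac{x-y}t\big)\big\};
\]
see \cite[Sections 3.3, 3.4, 10.3]{Eva10} and \cite{KR02}. We have $|P_0|\le2R$ on $[-R,R]$ and $P_0(y)=c_\pm-|y|$ for $\pm y\ge R$, where $|c_\pm|\le3R$ and $c_+-c_-=2\eps$. Put $V(x)=\min\{c_-+x,\,c_+-x\}$. Then $V\le3R$ and $V'=S_\eps$. We show that $P(t,\cdot)=V$ for $t\ge T_0R$.

Testing the supremum which defines $L$ with $u=\pm1$ and $u=0$ gives $L(z)\ge\max\{|z|,|f(0)|\}$. For $|y|\le R$ the expression under the minimum is therefore at least $-2R+t|f(0)|\ge V(x)$. For $\pm y\ge R$ it is at least $c_\pm-|y|+|x-y|\ge c_\pm\mp x\ge V(x)$. Thus $P\ge V$.

Conversely, $L(-1)=1$, $L(f'(1))=f'(1)$ and $|\eps|\le3R$. For $x\ge\eps$ the point $y=x+t\ge R$ gives the value $c_+-x$. For $x\le\eps$ the point $y=x-tf'(1)\le-R$ gives $c_-+x$.
\end{proof}

\subsection{On moving a shock by forcing}
We put
\[
\Lambda\coloneqq16+18T_0,\qquad Q_r\coloneqq\{(t,x):15r\le t\le16r,\ 4r\le x\le16r\}.
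\]
In the next two lemmas $0<r\le1/\Lambda$, and $\eps$ is $\F_{15r}$-measurable with $|\eps|\le r$. The random fields $g(t,x)$ and $H(t,x)$ are bounded, progressively measurable and zero outside $Q_r$.

\begin{lemma}\label{lem:smooth}
There is $\delta_0>0$, depending only on $f$, with the following property. Suppose that
\[
M(t,x)\coloneqq\int_{15r}^tg(t',x)\dd t'+\int_{15r}^tH(t',x)\dd W_{t'}
\]
has a version for which $M$, $\partial_xM$ and $\partial_x^2M$ are continuous and bounded by $\delta_0$. Then
\[
\dd u+\partial_xf(u)\dd t=g\dd t+H\dd W_t;\qquad u(15r)=S_\eps
\]
has an entropy solution on $[15r,\infty)$ such that $|u|\le5/4$, $|u+1|\le1/4$ on $Q_r$, and
\[
u(t)=S_{\eps'}\quad\text{for }t\ge\Lambda r,\qquad\eps'=\eps+\tfrac12\int M(16r,x)\dd x.
\]
This solution is a measurable, non-anticipating function of $(\eps,M)$.
\end{lemma}

\begin{proof}
On $[15r,16r]$ we solve $\partial_tz+\partial_xf(-1+z+M)=0$, $z(15r)=0$, path by path. The characteristic system is
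\[
\dot X=f'(-1+Y+M(t,X)),\qquad\dot Y=-\partial_xM(t,X)\,\dot X;\qquad(X,Y)(15r)=(y,0).
\]
Its right-hand side is continuous in $t$ and $C^1$ in $(X,Y)$. This system and its linearisation in $y$ give, for small $\delta_0$,
\[
|Y|+|\dot X+1|+|\partial_yY|+|\partial_yX-1|\le C\delta_0 .
\]
Hence $y\mapsto X$ is a diffeomorphism, and $z(t,X)\coloneqq Y$ is a $C^1$ solution with $|z+M|\le1/4$. Characteristics which miss $Q_r$ carry the value $0$. So $z$ vanishes for $x\notin[2r,18r]$, and $\int z\dd x=0$ by conservation.

Put $u=S_\eps+z+M$. On $\{x<2r\}$ this is the stationary shock. For fixed $x>r$ it is a semimartingale with $\dd u=-\partial_xf(u)\dd t+\dd M$, and it is $C^1$ in $x$. It\^o's formula gives \eqref{eq:entropy} with equality on $\{x>r\}$, and a partition of unity gives \eqref{eq:entropy} on $\R$. After time $16r$ we continue with the Kruzhkov solution and apply Lemma~\ref{lem:absorb} with $R=18r$.
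\end{proof}

For the flux $f_*$ we can dispense with smallness and regularity.

\begin{lemma}\label{lem:general}
The equation
\[
\dd u+\partial_xf_*(u)\dd t=\chi(u)H\dd W_t;\qquad u(15r)=S_\eps
\]
has an entropy solution on $[15r,\infty)$ with $|u|\le3/2$. On $[15r,16r]$ it is $u(t,x)=S_\eps(x)+Z_t(x+t)$, where $Z$ is the unique solution of
\begin{equation}\label{eq:Z}
\dd Z_t(y)=\chi(-1+Z_t(y))\,H(t,y-t)\dd W_t;\qquad Z_{15r}=0 .
\end{equation}
For $t\ge\Lambda r$ it equals $S_{\eps'}$, where $\eps'=\eps+\frac12\int Z_{16r}\dd y$ and $|\eps'|\le5r$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:Z} is an SDE in $L^2(\R)$ with a Lipschitz coefficient. Its solution vanishes for $y\notin[19r,32r]$, and $|Z|\le1/2$ by the choice of $\chi$. Thus $u=S_\eps$ on $\{x<3r\}$. On $\{x>r\}$ it takes values in $[-3/2,-1/2]$, where $f_*'=-1$, and it satisfies \eqref{eq:transport} with $c=-1$. We conclude as in Lemma~\ref{lem:smooth}.
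\end{proof}

If $\eps$ and $H$ depend measurably on a parameter $s$ in a bounded interval, we solve \eqref{eq:Z} in $L^2(\mathrm dy\dd s)$ to obtain a jointly measurable family of solutions.

\subsection{Rounds}\label{sec:rounds}
For $j\ge0$ let
\[
r_j\coloneqq\Lambda^{-j},\qquad a_j\coloneqq e^{-j^3}.
\]
For $j\ge1$ we call $[r_j,r_{j-1}]$ \emph{round $j$}. Round $j+1$ comes before round $j$. For all $b>b'>0$ and $K\ge0$,
\begin{equation}\label{eq:scales}
a_{j+1}^b=o(r_j^Ka_j^b),\qquad a_{j-1}^b=o(r_j^Ka_{j+1}^{b'})\qquad(j\to\infty).
\end{equation}
On the line we will force the equation in round $j$ with the profile
\begin{equation}\label{eq:B}
B_j(t,x)\coloneqq\alpha\Big(\frac t{r_j}\Big)\frac1{r_j}\beta\Big(\frac{t-x}{r_j}\Big),\qquad\int B_j(t,x)\dd x=2\alpha\Big(\frac t{r_j}\Big),
\end{equation}
which is supported in $Q_{r_j}$.

Each derivative of such a profile is $O(r_j^{-K})$ for some $K$. By \eqref{eq:scales}, a series of such profiles with amplitudes $O(a_{j-1}^b)$ converges in $C_b^\infty$, and it vanishes for $t\le0$. This accounts for the regularity in $(t,x)$ of all coefficients below.

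A process pieced together over all rounds from Lemma~\ref{lem:smooth} or~\ref{lem:general} is bounded, and equals $S$ for $|x|\ge Ct$ by finite speed of propagation. It therefore tends to $S$ in $L^2_{\rm loc}$ as $t\downarrow0$, and \eqref{eq:entropy} extends to $t_0=0$.

\begin{remark}[Smooth data]\label{rem:data}
Our constructions start from data whose components are $0$, or $S$ as a function of one coordinate. To obtain smooth data, replace $S$ by a smooth odd function with values in $[-1,1]$ which equals $S$ outside $[-1,1]$, and delay the coefficients by $T_0$. By Lemma~\ref{lem:absorb}, the unforced solution reaches the original data at time $T_0$. In the setting of Lemma~\ref{lem:cone}, every entropy solution does so. We state the theorems for smooth data, and in the proofs we move the origin of time to $T_0$.
\end{remark}

\section{On non-uniqueness of entropy solutions}\label{sec:nonunique}

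\begin{theorem}\label{thm:local}
Let $f$ satisfy Assumption~\ref{ass}, let $d\in\{1,2\}$ and $\delta>0$. There is a system \eqref{eq:system} built from $f$ with the following properties.
\begin{enumerate}
\item $U_0$ and $g$ belong to $C_b^\infty$, and $g$ does not depend on $U$. The coefficient $\sigma$ is bounded and Lipschitz if $d=1$, and belongs to $C_b^\infty$ if $d=2$.
\item There is a deterministic global entropy solution $U^\circ$.
\item There is a strong entropy solution $U^*$ on $[0,\tau]$, where $\tau>T_0$ almost surely and $\P(\tau=\infty)\ge1-\delta$.
\item Almost surely, $U^*(T_0+r_j)\ne U^\circ(T_0+r_j)$ for all large $j$.
\end{enumerate}
\end{theorem}

Adding space variables on which nothing depends, and using Proposition~\ref{prop:affine} for affine fluxes, we obtain a characterisation.

\begin{corollary}\label{cor:dichotomy}
Let $f\in C^\infty(\R)$ and $d\ge1$. Local pathwise uniqueness holds for all systems built from $f$, with $U_0\in C_b^\infty$ and bounded Lipschitz $g,\sigma$, if and only if $f$ is affine. For $d\ge2$ the same is true with $g,\sigma\in C_b^\infty$.
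\end{corollary}

We first collect what the two cases of Theorem~\ref{thm:local} have in common. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:rough}
For $0<h<1$,
\[
\P\Big(\exists s\in[0,1]:\ \max_{1\le\ell\le5}|\Delta_\ell^hW(s)|<h^{11/12}\Big)\le Ch^{1/12}.
\]
\end{lemma}

We put
\[
h_j\coloneqq a_j^{36},\qquad\lambda_j\coloneqq a_jh_j^{11/12}=a_j^{34},\qquad I_j^\ell\coloneqq\1_{((\ell-1)h_j,\,\ell h_j)}.
\]
For an interval $J\subset[0,1]$, let $E_j(J)$ be the event that $a_j\max_\ell|\Delta_\ell^{h_j}W(s)|\ge\lambda_j$ for all $s\in J$. By Lemma~\ref{lem:rough},
\begin{equation}\label{eq:Ej}
\P(E_j(J)^c)\le Ca_j^3 .
\end{equation}
In this section only rounds $j\ge j_0$ are used. We take $j_0$ so large that $20h_j\le r_j$, and that each of the finitely many deterministic inequalities claimed below for large $j$ holds for $j\ge j_0$.

Let $\tau_0$ be the first time in $[0,r_{j_0-1}]$ at which $|W|=1$, with $\tau_0=\infty$ if there is none. Then $\P(\tau_0<\infty)\to0$ as $j_0\to\infty$. Put $\widetilde W=W_{\cdot\wedge\tau_0}$. For an interval $J\subset[0,r_{j_0-1}]$ and a deterministic $C^1$ function $b$, integration by parts gives
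\begin{equation}\label{eq:ibp}
\Big|\int_Jb\dd\widetilde W\Big|\le2\|b\|_{L^\infty}+\|b'\|_{L^1}.
\end{equation}

The nonlinear components are of two kinds. The \emph{gauges} $w=(w^0,\dots,w^5)$ are deterministic shocks which mark five windows. The \emph{signals} $u=(u^{(m)})_m$ are shocks moved by the noise. We fix functions $\omega_\ell,\Theta\in C_b^\infty$ which, for arguments in $[-2,2]$, are given by
\[
\omega_\ell(w)=\frac{w^\ell-w^{\ell-1}}2,\qquad\Theta(u)=1-\prod_m\frac{1-u^{(m)}}2 .
\]
If $w^\ell=S_{\ell h_j}$ for all $\ell$, then $\omega_\ell(w)=I_j^\ell$. If moreover $u^{(m)}=S_{\eps_m}$ for all $m$, then
\begin{equation}\label{eq:switch}
\omega_\ell(w)\Theta(u)=\begin{cases}0&\text{if all }\eps_m=0,\\ I_j^\ell&\text{if }\max_m\eps_m\ge5h_j.\end{cases}
\end{equation}

\subsection{Lipschitz noise on the line}

\begin{proof}[Proof of Theorem~\ref{thm:local} for $d=1$]
We use six gauges $w^0,\dots,w^5$, two signals $u^\pm$ and a transported vector $v=(v^1,\dots,v^5)$. The system is
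\begin{align}
\dd w^\ell+\partial_xf(w^\ell)\dd t&=\ell\sum_j\frac{h_{j-1}-h_j}{r_j\int\alpha}B_j\dd t,&w^\ell(0)&=S,\label{eq:1w}\\
\dd v^\ell+\partial_xv^\ell\dd t&=\sum_ja_j\gamma(t/r_j)\,\omega_\ell(w)\Theta(u^+,u^-)\dd W_t,&v^\ell(0)&=0,\label{eq:1v}\\
\dd u^\pm+\partial_xf(u^\pm)\dd t&=\pm\sum_ja_jB_j\min\{|v|,\lambda_j\}\dd W_t,&u^\pm(0)&=S.\label{eq:1u}
\end{align}

\emph{Step 1: the deterministic solution.} For large $j$, Lemma~\ref{lem:smooth} applies to \eqref{eq:1w} in round $j$ and moves a shock from $\ell h_j$ to $\ell h_{j-1}$. Piecing the rounds together, we get a deterministic solution with
\[
w^\ell(t)=S_{\ell h_j}\quad\text{for }t\in[r_j,15r_j].
\]
By the first case of \eqref{eq:switch}, these gauges together with $u^\pm=S$ and $v=0$ form a global solution $U^\circ$.

\emph{Step 2: the second process.} Keep the gauges, and put
\[
\tilde\xi_j\coloneqq\int\alpha(t/r_j)\dd\widetilde W_t,\qquad\eps_j\coloneqq\sum_{i>j}a_i\lambda_i\tilde\xi_i .
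\]
The variable $\eps_j$ is $\F_{r_j}$-measurable. By \eqref{eq:ibp} we have $|\tilde\xi_j|\le C$, so $|\eps_j|\le r_j$ for large $j$. Again by \eqref{eq:ibp}, the field $\int_0^ta_j\lambda_jB_j\dd\widetilde W$ and its first two $x$-derivatives are bounded by $Ca_jr_j^{-3}$, which is at most $\delta_0$ for large $j$. Lemma~\ref{lem:smooth} therefore yields solutions of
\begin{equation}\label{eq:guess1}
\dd u^\pm+\partial_xf(u^\pm)\dd t=\pm\sum_ja_j\lambda_jB_j\dd\widetilde W_t
\end{equation}
with $u^\pm(t)=S_{\pm\eps_j}$ for $t\in[r_j,15r_j]$. Define $v$ by \eqref{eq:transport} as the solution of
\begin{equation}\label{eq:guess2}
\dd v^\ell+\partial_xv^\ell\dd t=\sum_ja_j\gamma(t/r_j)I_j^\ell(x)\dd W_t;\qquad v^\ell(0)=0 .
\end{equation}
Let $U^*=(w,v,u^+,u^-)$.

If $(t,x)\in\supp B_j$, then $s=t-x\in(4r_j,5r_j)$. The characteristic through $(t,x)$ lies in $\{x<0\}$ during all earlier rounds. It crosses the windows of round $j$ during $(s,s+5h_j)$, when $\gamma(\cdot/r_j)=1$. Hence
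\begin{equation}\label{eq:tape}
v^\ell(t,x)=a_j\Delta_\ell^{h_j}W(t-x)\quad\text{on }\supp B_j .
\end{equation}

\emph{Step 3: verification.} The event $E_j\coloneqq E_j([4r_j,5r_j])$ belongs to $\F_{7r_j}$, so
\[
\tau\coloneqq\tau_0\wedge\inf\{r_j:|\eps_j|<5h_j\}\wedge\inf\{7r_j:E_j\text{ fails}\}
\]
is a stopping time. Let $t\le\tau$. If $t\in(2r_j,7r_j)$, then $|\eps_j|\ge5h_j$, and by \eqref{eq:switch} the coefficients in \eqref{eq:1v} and \eqref{eq:guess2} agree. If $t\in(15r_j,16r_j)$, then $E_j$ holds and \eqref{eq:tape} gives $|v|\ge\lambda_j$ on $\supp B_j$. So the coefficients in \eqref{eq:1u} and \eqref{eq:guess1} agree as well. Since $\widetilde W=W$ on $[0,\tau]$, the process $U^*$ is an entropy solution on $[0,\tau]$.

If $|\tilde\xi_{j+1}|\ge r_{j+1}$, then \eqref{eq:scales} gives, for large $j$,
\[
|\eps_j|\ge r_{j+1}a_{j+1}^{35}-C\sum_{i\ge j+2}a_i^{35}\ge5a_j^{36}=5h_j .
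\]
The integral $\int\alpha(t/r_{j+1})\dd W_t$ is Gaussian with variance $cr_{j+1}$. Therefore
\[
\P(|\eps_j|<5h_j,\ \tau_0>r_j)\le Cr_j^{1/2}.
\]
Together with \eqref{eq:Ej}, the Borel--Cantelli lemma gives $\tau>0$ almost surely. A union bound gives $\P(\tau<\infty)\le\delta$ for large $j_0$. Finally, $\eps_j\neq0$ whenever $r_j<\tau$, which proves (4).
\end{proof}

\subsection{Smooth noise in the plane}\label{sec:plane}
The only non-smooth coefficient above is $\min\{|v|,\lambda_j\}$. In the plane we let the increments $\Delta_\ell^{h_j}W(s)$ displace shocks on separate lines, indexed by $s$. The saturation then comes from \eqref{eq:switch} alone.

\begin{proof}[Proof of Theorem~\ref{thm:local} for $d=2$]
There are two families of components, indexed by $k\in\{1,2\}$, and $k'$ denotes the other index. Family $k$ consists of six gauges $w_k^\ell$, $0\le\ell\le5$, and ten signals $u_k^{\ell,\pm}$, $1\le\ell\le5$. All of them have initial datum $S(x_k)$ and flux $F^k(u)=f(u)e_k+ue_{k'}$, where $e_1,e_2$ is the standard basis.

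In the variables $(t,x_k,s)$ with $s=t-x_{k'}$, an equation of family $k$ is a one-dimensional conservation law with flux $f$ and a parameter $s$. We call $s$ the \emph{label}. A bounded, jointly measurable family of one-dimensional entropy solutions is an entropy solution in the plane, as one sees by integrating \eqref{eq:entropy} in $s$ with the stochastic Fubini theorem.

Round $j$ acts on the family $k(j)\equiv j\pmod 2$. With $k=k(j)$ we put
\[
\widehat B_j(t,x)\coloneqq\alpha\Big(\frac t{r_j}\Big)\,\frac1{r_{j+1}}\tilde\beta\Big(\frac{t-x_k}{r_{j+1}}\Big)\,\psi\Big(\frac{t-x_{k'}}{r_j}\Big),\qquad J_j\coloneqq[15.25\,r_j,\,15.5\,r_j].
\]
The system is
\begin{align}
\dd w_k^\ell+\dv F^k(w_k^\ell)\dd t&=\ell\sum_{j:\,k(j)=k}\frac{h_{j-1}}{r_j\int\alpha}\widehat B_j\dd t,\label{eq:2w}\\
\dd u_k^{\ell,\pm}+\dv F^k(u_k^{\ell,\pm})\dd t&=\pm\chi(u_k^{\ell,\pm})\sum_{j:\,k(j)=k}a_j\widehat B_j\,\omega_\ell(w_{k'})\Theta(u_{k'})\dd W_t.\label{eq:2u}
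\end{align}
Its coefficients belong to $C_b^\infty$. The profile $\widehat B_j$ has three properties, in which $k=k(j)$.
\begin{itemize}
\item[(a)] For a fixed label $s$ of family $k$, it is supported in $Q_{r_j}$ as a function of $(t,x_k)$. Its integral in $x_k$ is $2\alpha(t/r_j)\psi(s/r_j)$.
\item[(b)] It vanishes unless $s\in(13r_j,18r_j)$. Thus each label is forced in at most one round.
\item[(c)] On its support, the label $t-x_k$ of the family $k'=k(j+1)$ lies in $J_{j+1}$.
\end{itemize}

\emph{Step 1: the deterministic solution.} By (a) and (b) we can solve \eqref{eq:2w} with at most one application of Lemma~\ref{lem:smooth} for each label. This gives
\[
w_{k(j)}^\ell=S_{\ell h_{j-1}}(x_{k(j)})\quad\text{for }s\in J_j,\ t\ge r_{j-1}.
\]
Apply this with $j+1$ in place of $j$ and use (c). For $k=k(j)$ we obtain
\begin{equation}\label{eq:gauges}
w_{k'}^\ell=S_{\ell h_j}(x_{k'})\quad\text{on }\supp\widehat B_j .
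\end{equation}
By \eqref{eq:switch}, these gauges and the signals $u_k^{\ell,\pm}=S(x_k)$ form a global solution $U^\circ$.

\emph{Step 2: the second process.} Keep the gauges, and define the signals of $U^*$ by
\begin{equation}\label{eq:guess3}
\dd u_k^{\ell,\pm}+\dv F^k(u_k^{\ell,\pm})\dd t=\pm\sum_{j:\,k(j)=k}a_j\widehat B_j\,I_j^\ell(x_{k'})\dd\widetilde W_t .
\end{equation}
For a fixed label $s$, the factor $I_j^\ell(x_{k'})=I_j^\ell(t-s)$ restricts the integration to the time interval $(s+(\ell-1)h_j,\,s+\ell h_j)$. It does not depend on $x_k$. By \eqref{eq:ibp}, the corresponding field $M$ and its first two derivatives in $x_k$ are continuous and bounded by $Ca_jr_j^{-3}$. So Lemma~\ref{lem:smooth} solves \eqref{eq:guess3} when $j_0$ is large, and $\chi(u_{k(j)}^{\ell,\pm})=1$ on $\supp\widehat B_j$.

If $s\in J_j$, then $\psi(s/r_j)=1$, and $\alpha(t/r_j)=1$ for $t\in[s,s+5h_j]$. By (a) and Lemma~\ref{lem:smooth},
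\begin{equation}\label{eq:shifts}
u_{k(j)}^{\ell,\pm}=S\big(x_{k(j)}\mp a_j\Delta_\ell^{h_j}\widetilde W(s)\big)\quad\text{for }s\in J_j,\ t\ge r_{j-1}.
\end{equation}

\emph{Step 3: verification.} Since $E_j(J_j)\in\F_{r_{j-1}}$,
\[
\tau\coloneqq\tau_0\wedge\inf\{r_{j-1}:E_j(J_j)\text{ fails}\}
\]
is a stopping time. By \eqref{eq:Ej}, $\tau>0$ almost surely and $\P(\tau<\infty)\le\delta$ for large $j_0$.

Suppose that $\tau>r_j$, and let $k=k(j)$. Then $E_{j+1}(J_{j+1})$ holds, and $\widetilde W=W$ up to time $r_j$. By \eqref{eq:shifts}, for each label in $J_{j+1}$ some signal of family $k'$ has been displaced to the right by at least $\lambda_{j+1}$. By \eqref{eq:scales}, $\lambda_{j+1}\ge5h_j$ for large $j$. Hence (c), \eqref{eq:gauges} and \eqref{eq:switch} give
\begin{equation}\label{eq:saturated}
\omega_\ell(w_{k'})\Theta(u_{k'})=I_j^\ell(x_{k'})\quad\text{on }\supp\widehat B_j,\text{ on the event }\{\tau>r_j\}.
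\end{equation}
The right-hand sides of \eqref{eq:2u} and \eqref{eq:guess3} thus agree up to time $\tau$, and $U^*$ is an entropy solution on $[0,\tau]$. The same displacement shows that $U^*(r_j)\ne U^\circ(r_j)$ if $r_j<\tau$.
\end{proof}

\subsection{Global solutions}
After time $\tau$ the forcing may be discontinuous in the direction of the nonlinear flux. For $f_*$ this is covered by Lemma~\ref{lem:general}.

\begin{theorem}\label{thm:global}
There is a system \eqref{eq:system} in the plane, built from $f_*$ and with $U_0,g,\sigma\in C_b^\infty$, which has two bounded global strong entropy solutions. One is deterministic, and the other differs from it almost surely. In particular, pathwise uniqueness and uniqueness in law both fail.
\end{theorem}

\begin{proof}
Take the system \eqref{eq:2w}--\eqref{eq:2u} with $f=f_*$. For $j\ge j_0$ we define a process $U^{(j)}$ which equals $U^*$ on $[0,r_j]$ and solves the system on $[r_j,\infty)$. Its gauges are those of $U^*$.

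Suppose that at the start of a round $i\le j$ every signal is, for each label, a shock $S_\eps$ with $|\eps|\le r_i$. This holds for $i=j$, by (b) and the bound on $M$ in Step 2. During round $i$ the signals of the family $k(i)'$ are not forced, and we keep them constant for each label. Then $H=\pm a_i\widehat B_i\,\omega_\ell(w_{k(i)'})\Theta(u_{k(i)'})$ is bounded and $\F_{r_i}$-measurable. Lemma~\ref{lem:general}, with the label as a parameter, solves \eqref{eq:2u} for the family $k(i)$ and restores our hypothesis at time $r_{i-1}$. After round $j_0$ there is no forcing. This defines $U^{(j)}$.

On $\{\tau>r_j\}$, by \eqref{eq:saturated}, the forced signals of $U^*$ and of $U^{(j)}$ solve the same equation \eqref{eq:Z} in round $j$, up to time $\tau_0$. By uniqueness for \eqref{eq:Z}, we have $U^{(j)}=U^*$ on $[0,r_{j-1}]$ on the event $\{\tau>r_{j-1}\}$. For $j>j_0$ it follows that $U^{(j)}=U^{(j-1)}$ on this event.

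Since $\tau>0$, the sequence $U^{(j)}$ is almost surely eventually constant. Its limit is bounded and adapted to the filtration of $W$. On $\{\tau>r_j\}$ the limit equals $U^{(j)}$, which satisfies \eqref{eq:entropy} at all times on that event. By locality of the It\^o integral, the limit is a global entropy solution. It differs from $U^\circ$ at the times $r_j<\tau$.
\end{proof}

\section{A system without strong solutions}\label{sec:nostrong}

\begin{theorem}\label{thm:nostrong}
Let $p\in(1,2)$. There is a system \eqref{eq:system} built from $f_*$, with $d=1$, $n=3$, $g=0$, $U_0\in C_b^\infty$ and $\sigma\in C_b^{1,p-1}$, which has the following properties.
\begin{enumerate}
\item On some stochastic basis there is a global entropy solution.
\item If $T>T_0$, then no entropy solution on $[0,T]$, on any basis, is measurable with respect to the completion of $\sigma(W_t:t\ge0)$.
\end{enumerate}
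\end{theorem}

In particular, approximations which are functions of $W$, such as viscous approximations or numerical schemes, cannot converge in probability to an entropy solution of this system.

We put
\[
\vartheta\coloneqq\frac p2,\qquad N\coloneqq\frac4{1-\vartheta},\qquad\kappa_j\coloneqq a_j^N,\qquad G(v)\coloneqq\tanh(|v|^p).
\]
Then $G\in C_b^{1,p-1}$ increases with $|v|$, $G(v)\le|v|^p$, and $G(v)\ge|v|^p/2$ for $|v|\le1$. Choose $\rho\in C_b^\infty(\R)$ with $\rho(-2)=\rho(0)=0$ and $\rho(2)=1$. Let $B_j$ be as in \eqref{eq:B}, and let $B_j^-(t,x)\coloneqq B_j(t,x+6r_j)$. Both profiles are supported in $Q_{r_j}\cap\{x\le12r_j\}$. With sums over $j\ge1$, the system is
\begin{equation}\label{eq:three}
\begin{aligned}
\dd w+\partial_xf_*(w)\dd t&=0,\\
\dd v+\partial_xv\dd t&=\sum_{j\text{ even}}a_j\Big(\gamma\big(\tfrac t{r_j}\big)\rho(u-w)+\gamma\big(\tfrac t{r_j}-6\big)\rho(w-u)\Big)\dd W_t,\\
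\dd u+\partial_xf_*(u)\dd t&=\chi(u)\Big(\sum_{j\text{ odd}}\kappa_jB_j+\sum_{j\text{ even}}a_j(B_j-B_j^-)G(v)\Big)\dd W_t,
\end{aligned}
\end{equation}
with $w(0)=u(0)=S$ and $v(0)=0$. By Remark~\ref{rem:data} it suffices to prove that a global solution exists, and that for $T>0$ no solution on $[0,T]$ is measurable with respect to $\F_0\vee\sigma(W)$. We write
\[
\xi_j\coloneqq\int\alpha(t/r_j)\dd W_t .
\]
This variable is centred Gaussian with variance $cr_j$, and is independent of $\F_{15r_j}$.

\subsection{The position of the shock}
Let $(w,v,u)$ be any entropy solution of \eqref{eq:three} on $[0,T]$. We consider only rounds with $r_{j-1}\le T$. Let $H_j(t,x)$ be the $j$-th term of the bracket in the equation for $u$, evaluated along the solution.

\begin{lemma}\label{lem:recursion}
There are $\F_{r_j}$-measurable $\eps_j\in[-r_j,r_j]$ such that $u(t)=S_{\eps_j}$ for $t\in[r_j,15r_j]$, and
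\begin{equation}\label{eq:recursion}
\eps_{j-1}-\eps_j=A_j\xi_j+R_j,\qquad\E\big[|R_j|\,\big|\,\F_{r_j}\big]\le Cm_j^2 .
\end{equation}
For odd $j$, $A_j=m_j=\kappa_j$. For even $j$,
\[
A_j=\sgn(\eps_j)\,a_j\int G\big(a_j(W_{s+\eps_j}-W_s)\big)\,\mu_j(\mathrm ds),\qquad m_j=a_j^{1+p}|\eps_j|^\vartheta .
\]
Here $\mu_j$ is the probability measure with density $\beta(s/r_j)/(2r_j)$ if $\eps_j\ge0$, and with density $\beta(s/r_j-6)/(2r_j)$ if $\eps_j<0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cone} we have $w=S$, $|u|\le3/2$, and $u=S$ for $|x|>t$. The equation for $u$ is not forced during $[16r_{j+1},15r_j]$. Lemma~\ref{lem:absorb} with $R=16r_{j+1}$ gives $u(t)=S_{\eps_j}$ on $[r_j,15r_j]$. We have $|\eps_j|\le r_j$ because $u=S$ for $|x|>t$.

Write $r=r_j$, and let $j$ be even. We compute $v$ from \eqref{eq:transport} along the characteristics $x=t-s$ with $s\in(4r,5r)\cup(10r,11r)$. These cover the supports of $B_j$ and $B_j^-$. Before time $r$ they lie in $\{x<-t\}$, where $u=w$. Afterwards they meet $\{u\ne w\}$ between the times $s$ and $s+\eps_j$, where $u-w=2\sgn(\eps_j)$. By the choice of $\gamma$ and $\rho$, for $t\in[15r,16r]$,
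\begin{equation}\label{eq:tape2}
|v(t,t-s)|=a_j|W_{s+\eps_j}-W_s|\cdot\begin{cases}\1_{\{\eps_j>0\}}&\text{if }s\in(4r,5r),\\ \1_{\{\eps_j<0\}}&\text{if }s\in(10r,11r).\end{cases}
\end{equation}
For both parities of $j$, the field $H_j$ is therefore $\F_{15r}$-measurable, and $\int H_j(t,x)\dd x=2A_j\alpha(t/r)$. Given $\F_r$, the increment in \eqref{eq:tape2} is Gaussian with variance $|\eps_j|$. Writing $\|\cdot\|$ for the norm of $L^2(\mathrm dt\dd x)$, we have $\|B_j\|=\|B_j^-\|=C$, and so
\begin{equation}\label{eq:Hnorm}
\E\big[\|H_j\|^2\,\big|\,\F_r\big]\le Cm_j^2 .
\end{equation}

Test the equation for $u$ over round $j$ with a function equal to $1$ for $|x|\le2r_{j-1}$. This gives the identity in \eqref{eq:recursion} with
\[
R_j=\tfrac12\int_{15r}^{16r}\!\!\int(\chi(u)-1)H_j\dd x\dd W_t .
\]
By Lemma~\ref{lem:cone}, for $t\in[15r,16r]$ we have $u=-1$ on $(r,3r)\cup(16r,\infty)$, and $u(15r)=-1$ on $(r,\infty)$. Apply \eqref{eq:entropy} with $\eta(u)=(u+1)^2$, $q(-1)=0$, and a cut-off in $x$ which is supported in $(r,17r)$ and equals $1$ on $[3r,16r]$. The flux term vanishes, and we obtain
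\[
\E\Big[\int_{3r}^{16r}(u(t,x)+1)^2\dd x\,\Big|\,\F_{15r}\Big]\le\|H_j\|^2,\qquad t\in[15r,16r].
\]
Since $|\chi(u)-1|\le C|u+1|$, the It\^o isometry and the Cauchy--Schwarz inequality give $\E[R_j^2\,|\,\F_{15r}]\le C\|H_j\|^4$. Taking square roots and using \eqref{eq:Hnorm} completes the proof.
\end{proof}

\subsection{Tsirelson's equation for the signs}

\begin{proposition}\label{prop:signs}
Almost surely, for all large even $j$,
\[
\sgn\eps_{j-2}=\sgn\xi_j\cdot\sgn\eps_j\ne0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: one round.} Let $D_j\coloneqq\eps_{j-1}-\eps_j$. If $m_j=0$, then $D_j=0$. Otherwise we argue conditionally on $\F_{r_j}$.

Let $j$ be even. For each $s\in\supp\mu_j$, the event $|W_{s+\eps_j}-W_s|<r_j|\eps_j|^{1/2}$ has probability at most $r_j$. By Markov's inequality, with probability at least $1-2r_j$ the set of such $s$ has $\mu_j$-measure at most $1/2$. In that case $|A_j|\ge r_j^pm_j/4\ge r_j^2m_j/4$. For odd $j$ this bound is trivial. For both parities,
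\[
\P(|\xi_j|<r_j)\le Cr_j^{1/2},\qquad\P(|A_j\xi_j|>m_j/r_j)\le Cr_j,\qquad\P(|R_j|>r_j^4m_j)\le Ca_jr_j^{-4}.
\]
The second bound uses $\E[|A_j\xi_j|\,|\,\F_{r_j}]\le Cm_j$. The third uses \eqref{eq:recursion} and $m_j\le a_j$. All these bounds are summable. By the Borel--Cantelli lemma, almost surely for all large $j$,
\begin{equation}\label{eq:D}
\sgn D_j=\sgn(A_j\xi_j),\qquad r_j^4m_j\le|D_j|\le2m_j/r_j .
\end{equation}
For odd $j$ we also have $\P(|\eps_j+\kappa_j\xi_j|<\kappa_jr_j)\le Cr_j^{1/2}$, because $\xi_j$ is independent of $\eps_j$. Together with the bound on $R_j$, this shows that almost surely
\begin{equation}\label{eq:lower}
|\eps_j|\ge\tfrac12\kappa_{j+1}r_{j+1}\quad\text{for all large even }j.
\end{equation}

\emph{Step 2: an upper bound.} Let $j$ be large. If $j$ is even, \eqref{eq:D} gives $|\eps_{j-1}|\le|\eps_j|+b|\eps_j|^\vartheta$ with $b=2a_j^{1+p}/r_j$. By concavity, $(y+by^\vartheta)^{1-\vartheta}\le y^{1-\vartheta}+b$ for $y\ge0$. If $j$ is odd, then $|D_j|^{1-\vartheta}\le2a_j^4/r_j$. In both cases
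\[
|\eps_{j-1}|^{1-\vartheta}\le|\eps_j|^{1-\vartheta}+2a_j^{1+p}/r_j .
\]
Since $\eps_i\to0$ as $i\to\infty$, summation and \eqref{eq:scales} give
\[
|\eps_j|^{1-\vartheta}\le\sum_{i>j}2a_i^{1+p}/r_i=o(r_j^4a_j^{1+p}).
\]
For even $j$ this means that $|\eps_j|=o(r_j^4m_j)=o(|D_j|)$.

\emph{Step 3: conclusion.} For large even $j$, \eqref{eq:lower} gives
\[
m_j\ge cr_ja_{j+1}^{3+N\vartheta}=cr_ja_{j+1}^{N-1}.
\]
By \eqref{eq:D} and \eqref{eq:scales}, $|D_{j-1}|\le2a_{j-1}^N/r_{j-1}=o(r_j^4m_j)=o(|D_j|)$. Hence $\eps_{j-2}=\eps_j+D_j+D_{j-1}$ has the sign of $D_j\neq0$, which is $\sgn\xi_j\cdot\sgn\eps_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nostrong}\,(2)]
Put $\zeta_j=\sgn\xi_j$. Choose an even $k$ such that, with probability at least $9/10$, the relation of Proposition~\ref{prop:signs} holds for all even $j>k$. For even $i>k$ let
\[
X_i\coloneqq(\zeta_{k+2}\zeta_{k+4}\cdots\zeta_{i-2})\,\zeta_i\sgn\eps_i,\qquad\mathcal G_i\coloneqq\F_0\vee\sigma(W_t-W_{r_{i-1}}:t\ge r_{i-1}).
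\]
The product in brackets is $\mathcal G_i$-measurable. The factor $\zeta_i\sgn\eps_i$ is $\F_{r_{i-1}}$-measurable. It has mean zero given $\F_0$, since $\zeta_i$ is symmetric and independent of $\F_{r_i}$. As the increments after $r_{i-1}$ are independent of $\F_{r_{i-1}}$, we get $\E[X_i\,|\,\mathcal G_i]=0$.

With probability at least $9/10$ we have $X_i=\sgn\eps_k\neq0$. Hence
\[
\E\big|\E[\sgn\eps_k\,|\,\mathcal G_i]\big|\le\E|\sgn\eps_k-X_i|\le\tfrac15,\qquad\E|\sgn\eps_k|\ge\tfrac9{10}.
\]
The $\sigma$-fields $\mathcal G_i$ increase to $\F_0\vee\sigma(W)$. By martingale convergence, $\sgn\eps_k$ is not measurable with respect to this $\sigma$-field. Neither, therefore, is $u(r_k)$.
\end{proof}

\subsection{Existence on a larger basis}

\begin{proof}[Proof of Theorem~\ref{thm:nostrong}\,(1)]
Let $W^{(j)}$ denote the increments of a Brownian motion in round $j\ge1$, and $W^{(0)}$ its increments after time $1$. Given $\eps\in[-r_j,r_j]$, define $H_j$ as above, using \eqref{eq:tape2} with $\eps_j=\eps$ when $j$ is even. Lemma~\ref{lem:general} gives a new position
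\[
\Phi_j(\eps,W^{(j)})\in[-r_{j-1},r_{j-1}].
\]
For fixed $j$, the field $H_j$ is bounded uniformly in $\eps$. It depends continuously on $\eps$ in $L^2(\Omega\times Q_{r_j})$, including at $\eps=0$ because $G(0)=0$. By Gr\"onwall's lemma for \eqref{eq:Z}, $\Phi_j$ is continuous in $\eps$ with values in $L^2(\Omega)$. We may thus choose a jointly measurable version. Approximation by simple random variables shows that this version also gives the new position for a random $\eps$ which is known at time $r_j$. The law $P_j(\eps,\cdot)$ of $\Phi_j(\eps,W^{(j)})$ is a Feller kernel between compact intervals.

By a diagonal argument, there is a sequence $i\to\infty$ along which the laws $P_i(0,\cdot)P_{i-1}\cdots P_{j+1}$ converge weakly for every $j$. Their limits $\nu_j$ satisfy $\nu_{j-1}=\nu_jP_j$.

For each $i$, let $\eps_i$ have law $\nu_i$, let $W^{(i)},\dots,W^{(0)}$ be independent of $\eps_i$ and of each other, and put $\eps_{j-1}=\Phi_j(\eps_j,W^{(j)})$ for $1\le j\le i$. The laws of these families are consistent in $i$. Kolmogorov's extension theorem gives a sequence $(\eps_j,W^{(j)})_{j\ge0}$, and we concatenate the $W^{(j)}$ to a Brownian motion $W$. Let $(\F_t)$ be the usual augmentation of the filtration generated by $W$ and by the $\eps_j$ with $r_j\le t$. By construction, everything known at time $r_j$ is independent of the later increments. So $W$ is an $(\F_t)$-Brownian motion.

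Put $w=S$. In round $j$ let $u=S_{\eps_j}$ until time $15r_j$, and continue by Lemma~\ref{lem:general} with the field $H_j$. The rounds fit together because $\eps_{j-1}=\Phi_j(\eps_j,W^{(j)})$. Since $H_j$ is supported in $\{x\le12r_j\}$ and $|f_*'|\le1$, we have $u=S$ for $|x|>t$. Define $v$ from the second equation of \eqref{eq:three} by \eqref{eq:transport}. The computation leading to \eqref{eq:tape2} applies, so the $j$-th term in the third equation of \eqref{eq:three} is indeed $H_j$. Hence $(w,v,u)$ is a global entropy solution.
\end{proof}

\begin{remark}[Autonomous coefficients]
The dependence of $g$ and $\sigma$ on $(t,x)$ can be removed from all our examples at the cost of $d+1$ further components. For $d=1$, first multiply the noise coefficient of $v$ by a cut-off equal to $1$ on $\{|x|\le1\}$, which changes nothing in the proofs. The coefficients then have compact support in $(t,x)$. Add unforced linear transport equations with the solutions $\tanh(x_1-t)$ and $\tanh x_k$, $k\le d$. These solutions are unique by \eqref{eq:transport}, and $(t,x)$ is a smooth function of them.
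\end{remark}

\appendix
\section{Auxiliary results}\label{app}

\subsection{A lower bound for Brownian increments}

\begin{proof}[Proof of Lemma~\ref{lem:rough}]
Cover $[0,1]$ by at most $2h^{-2}$ intervals $[s_k,s_k+h^2]$. By the reflection principle, the probability that
\[
|W_{s+\ell h}-W_{s_k+\ell h}|>h^{11/12}\quad\text{for some }k,\ s\in[s_k,s_k+h^2]\text{ and }0\le\ell\le5
\]
is at most $Ch^{-2}\exp(-h^{-1/6}/2)\le Ch^{1/12}$. Outside this event, the event of the lemma implies that $\max_\ell|\Delta_\ell^hW(s_k)|\le3h^{11/12}$ for some $k$. For each $k$ the five increments are independent Gaussians with variance $h$. This therefore has probability at most $2h^{-2}(3h^{5/12})^5=Ch^{1/12}$.
\end{proof}

\subsection{Uniqueness for affine fluxes}

\begin{proposition}\label{prop:affine}
If all $F_i$ are affine, local pathwise uniqueness holds for \eqref{eq:system}.
\end{proposition}

\begin{proof}
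Let $F_i'=c_i$, and let $U,\tilde U$ be entropy solutions on $[0,\tau]$. Put
\[
e(t)\coloneqq\sum_i\E\int|u^i-\tilde u^i|^2\big(t\wedge\tau,\,x+c_i(t\wedge\tau)\big)\,e^{-|x|}\dd x .
\]
By \eqref{eq:transport} and the boundedness of $g$ and $\sigma$, the function $e$ is locally bounded. For $t\le T$, a translation by $(c_i-c_k)t$ changes the weight by a bounded factor. So \eqref{eq:transport}, the It\^o isometry and the Lipschitz property give $e(t)\le C_T\int_0^te(t')\dd t'$. By Gr\"onwall's lemma, $e=0$.
\end{proof}

\end{document}
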